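\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\li}{\operatorname{li}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\lcm}[1]{\langle #1\rangle}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\prf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hbox{\rule[-2pt]{5pt}{11pt}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{On the error term and the range of the modulus in the distribution of the residual order of $a\pmod p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a rational number $a\ne0,\pm1$, and let $Q_a(x;d,l)$ consist of the primes $p\le x$ at which the residual order of $a$ lies in the class $l$ modulo $d$. Under the Generalized Riemann Hypothesis, Murata and Chinen obtained an asymptotic formula for $\sharp Q_a(x;4,l)$ with the error $O(x/(\log x\log\log x))$, and Moree obtained $O(x/\log^{3/2}x)$ for each fixed $d$. Under the same hypothesis we reduce the error to $O(x\log\log x/\log^2x)$. This bound holds even for the sum of the absolute errors over all $l$, uniformly for $d\le x/\log^{10}x$. We show that the total error is $o(\pi(x))$ on average over $d\le N$ if and only if $N=o(\pi(x))$. We also prove an estimate of Bombieri--Vinogradov type for moduli up to $x^{1/4}$.
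\end{abstract}

\section{Our Result}
Let $a=a'/a''\ne0,\pm1$ be a fixed rational number in lowest terms. The letter $p$ always denotes an odd prime not dividing $a'a''$. We write $D(p)$ for the order of $a$ in $({\bf Z}/p{\bf Z})^\times$ and $I(p)=(p-1)/D(p)$ for its index. Our subject is the set
$$Q_a(x;d,l):=\{p\le x\ ;\ D(p)\equiv l \pmod d\}.$$

Put $K_v=\Q(\zeta_v,a^{1/v})$, where $\zeta_v=e^{2\pi i/v}$. Let $\rho_v(r,b)$ be the density of the primes which split completely in $K_v$ and are congruent to $b$ modulo $r$. By Chebotarev's theorem it equals $1/[K_v(\zeta_r):\Q]$ when $(b,r)=1$ and $\zeta_r\mapsto\zeta_r^b$ fixes $K_v\cap\Q(\zeta_r)$ pointwise, and it is $0$ otherwise. We define
\begin{equation}\label{eq:delta}
\delta_a(d,l):=\sum_{t\ge1}\sum_{n\ge1}\mu(n)\,\rho_{nt}(dt,1+lt)
\end{equation}
and
$$\Delta(x;d,l):=\sharp Q_a(x;d,l)-\delta_a(d,l)\li x,\qquad
\Delta(x;d):=\sum_{l\bmod d}|\Delta(x;d,l)|.$$
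By GRH we mean the Riemann Hypothesis for the Dedekind zeta functions of the fields $K_v(\zeta_r)$. The following is known.

\begin{thm}\label{th:prev}
Assume GRH.

\noindent{\rm(I) (Murata and Chinen \cite{CM,MC})} If $a$ is a positive integer and not a perfect power, then for $l=1,3$,
$$\Delta(x;4,l)\ll\frac{x}{\log x\log\log x}.$$

\noindent{\rm(II) (Moree \cite{Mo1,Mo2})} For every $a$ and every fixed $d$,
$$\Delta(x;d,l)\ll_{d}\frac{x}{\log^{3/2}x}.$$
\end{thm}

The densities in (I) are evaluated explicitly in \cite{MC}, and the form (\ref{eq:delta}) is Moree's. To our knowledge (II) is the best error term so far. The exponent $3/2$ occurs again in the number field versions of Ziegler \cite{Zi} and, for the index in rank one, of Moree, Perucca and Sgobba \cite{MPS}. For conditions on the index alone, Felix and Murty \cite{FM} have the error $O(x/\log^{2-\varepsilon}x)$.

Proofs of the Riemann Hypothesis for all Dedekind zeta functions have been announced very recently; see Liu \cite[Theorem 1.1]{Li} and the work of OpenAI on which it rests. We have not checked them, and we keep GRH as a hypothesis. If they are accepted, then Theorem \ref{th:prev} and all our results are unconditional. In either case two questions remain: how small is the error, and how large may $d$ be? Our main result is the following.

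\begin{thm}\label{th:main}
Assume GRH, and let $a\ne0,\pm1$ be rational.

\noindent{\rm(I)} Uniformly for $1\le d\le x/\log^{10}x$,
$$\sum_{l\bmod d}\bigl|\sharp Q_a(x;d,l)-\delta_a(d,l)\li x\bigr|\ll\frac{x\log\log x}{\log^2x}.$$

\noindent{\rm(II)} If $d=d(x)=o(x/\log^2x)$, then $\Delta(x;d)=o(\pi(x))$.

\noindent{\rm(III)} Let $N=N(x)\ge1$. Then
$$\frac1N\sum_{d\le N}\Delta(x;d)=o(\pi(x))\quad\mbox{if and only if}\quad N=o(\pi(x)).$$
\end{thm}

For a single class to a large modulus one wants to gain a factor $1/\varphi(d)$. We prove two estimates of this kind.

\begin{thm}\label{th:single}
Assume GRH, and let $a\ne0,\pm1$ be rational.

\noindent{\rm(I)} Uniformly for $d\le x^{1/100}$ and all $l$,
$$\Delta(x;d,l)\ll\frac{x(\log d+\log\log x)^2}{\varphi(d)\log^2x}.$$
This is $o(\pi(x)/\varphi(d))$ when $\log d=o(\sqrt{\log x})$.

\noindent{\rm(II)} Uniformly for $1\le N\le x^{1/4}$,
$$\sum_{N\le d<2N}\ \max_{l}|\Delta(x;d,l)|\ll\frac{x(\log\log x)^2}{\log^2x}.$$
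\end{thm}

The bound of Theorem \ref{th:main} (I) is that of Hooley's formula for primitive roots \cite{Ho}. We expect that for fixed $d$ a power of $x$ can be saved, but we have not been able to prove this. The primes which stand in the way are identified at the end of \S5.

We treat large indices by Hooley's division into three ranges, as do Kurlberg and Pomerance \cite{KP}. M\"obius inversion over the divisors of the index is used in \cite{Pa,FM,Mo1}. The mean square arguments of \S3 follow those of Tur\'an \cite{Tu} and Gallagher \cite{Ga} for primes in progressions. Our gain comes from estimating the primes of large index only once, for all $t$ and $l$ together. On the most troublesome of these primes the truncated inversion can be evaluated exactly, and each of them contributes at most $2$ to $\Delta(x;d)$, whatever $d$ is.

After some examples in \S2, we study the primes which split in $K_v$ in \S3 and the primes of large index in \S4. Theorem \ref{th:main} is proved in \S5 and Theorem \ref{th:single} in \S6.

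In the sequel $x$ is large, $q$ is a prime, $\tau$ is the divisor function, $\lcm{\cdots}$ is the least common multiple, and $\|\cdot\|$ is the distance to the nearest integer. Implied constants may depend on $a$; any other dependence is indicated.

\section{Examples}
{\bf The modulus 4.} With
$$C=\prod_{q\equiv3\,(\mathrm{mod}\,4)}\left(1-\frac{2q}{(q^2+1)(q-1)}\right)=0.64365\ldots,$$
the densities of \cite{MC} and Theorem \ref{th:main} (I) give, under GRH,
\begin{align*}
\sharp Q_2(x;4,1)&=\left(\frac7{48}-\frac C8\right)\li x+O\left(\frac{x\log\log x}{\log^2x}\right),\\
\sharp Q_2(x;4,3)&=\left(\frac7{48}+\frac C8\right)\li x+O\left(\frac{x\log\log x}{\log^2x}\right).
\end{align*}
Every other case of the main theorem of \cite{MC} is sharpened in the same way.

\medskip
\noindent{\bf Prime moduli.} For a large prime $d$, Lemma \ref{lem:rough} below shows that $\sum_l|\delta_a(d,l)-1/d|\ll d^{-1/2}$. Hence, under GRH, for every prime $d$ with $\log^2x\le d\le x/\log^{10}x$,
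$$\sum_{l\bmod d}\left|\sharp Q_a(x;d,l)-\frac{\li x}{d}\right|\ll\frac{x\log\log x}{\log^2x}.$$
By Theorem \ref{th:main} (II), the orders $D(p)$ with $p\le x$ occupy all but $o(d)$ classes modulo a prime $d\to\infty$ as soon as $x/(d\log^2d)\to\infty$.

\section{The Primes which Split in $K_v$}
We recall that a prime $p\nmid v$ splits completely in $K_v$ if and only if $v\mid I(p)$.

\begin{lem}\label{lem:field}
If $v\mid r$, then $[K_v(\zeta_r):\Q]\gg v\varphi(r)$. The field $K_v$ is unramified at the primes not dividing $va'a''$, and $\log|{\rm disc}\,K_v|\ll[K_v:\Q]\log2v$.
\end{lem}
\prf The first assertion follows from the degree formula \cite[Lemma 1]{Mo1}. The second holds because $K_v$ is the splitting field of $X^v-a$. For a Galois field $K$ of degree $k$ we have
$$\log|{\rm disc}\,K|\le k\log k+k\sum_{q\ {\rm ramified}}\log q$$
by \cite[Proposition 6]{Se}, and this gives the third. \qed

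\medskip
For $V\ge1$ and fixed $j$ we shall use the standard estimates
\begin{equation}\label{eq:tails}
\sum_{v>V}\frac1{v\varphi(v)}\ll\frac1V,\qquad
\sum_{v>V}\frac{\tau(v)^j}{v\varphi(v)}\ll_j V^{-1/2}.
\end{equation}
As $l$ runs modulo $d$, the number $1+lt$ runs once through the classes modulo $dt$ which are $\equiv1\pmod t$. So for $t\mid v$ we have $\sum_l\rho_v(dt,1+lt)=1/[K_v:\Q]$. Therefore (\ref{eq:delta}) converges absolutely, and
\begin{equation}\label{eq:rhotail}
\sum_{l\bmod d}\ \sum_{nt>V}\rho_{nt}(dt,1+lt)\ll V^{-1/2}
\end{equation}
uniformly in $d$.

\begin{lem}\label{lem:rough}
If $y\ge2|a'a''|$ and all prime factors of $d$ exceed $y$, then
$$\sum_{l\bmod d}\left|\delta_a(d,l)-\frac1d\right|\ll y^{-1/2}+\sum_{q\mid d}\frac1q.$$
\end{lem}
\prf Let $v=nt\le y$. Then $(d,t)=1$, and $K_v\cap\Q(\zeta_d)=\Q$ since no prime ramifies in both fields. Thus $\rho_v(dt,1+lt)$ equals $1/(\varphi(d)[K_v:\Q])$ for $\varphi(d)$ classes $l$, and vanishes for the others. It follows that
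$$\sum_{l\bmod d}\left|\rho_v(dt,1+lt)-\frac1{d\,[K_v:\Q]}\right|
=\frac{2(1-\varphi(d)/d)}{[K_v:\Q]}\ll\frac1{v\varphi(v)}\sum_{q\mid d}\frac1q.$$
Since $\sum_{nt\le y}\mu(n)/[K_{nt}:\Q]=1$, the lemma follows from (\ref{eq:rhotail}) with $V=y$. \qed

\medskip
Let $\chi$ be a Dirichlet character modulo $r$. We put $\varepsilon_v(\chi)=1$ if $\chi$ is trivial on the subgroup ${\rm Gal}(K_v(\zeta_r)/K_v)$ of $({\bf Z}/r{\bf Z})^\times$, and $\varepsilon_v(\chi)=0$ otherwise. We define
\begin{align*}
E_v(x,\chi)&=\sum_{p\le x,\ v\mid I(p)}\chi(p)-\frac{\varepsilon_v(\chi)}{[K_v:\Q]}\li x,\\
E_v(x;r,b)&=\sharp\{p\le x\ ;\ v\mid I(p),\ p\equiv b\ ({\rm mod}\ r)\}-\rho_v(r,b)\li x.
\end{align*}
By orthogonality,
\begin{equation}\label{eq:orth}
E_v(x;r,b)=\frac1{\varphi(r)}\sum_{\chi\bmod r}\overline\chi(b)E_v(x,\chi)\qquad\mbox{if }(b,r)=1.
\end{equation}
The classes with $(b,r)>1$ contain $O(\log2r)$ primes altogether.

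\begin{lem}\label{lem:grh}
Assume GRH. For $v,r\le x^2$, both $E_v(x,\chi)$ and $E_v(x;r,b)$ are $O(\sqrt x\log x)$. In particular,
\begin{equation}\label{eq:split}
\sharp\{p\le x\ ;\ v\mid I(p)\}\ll\frac{\pi(x)}{v\varphi(v)}+\sqrt x\log x.
\end{equation}
\end{lem}
\prf Put $k=[K_v:\Q]$, and let $\psi$ be the primitive Hecke character of $K_v$ which induces $\chi\circ{\rm N}$. Its conductor has norm at most $r^k$, and it is trivial exactly when $\varepsilon_v(\chi)=1$. The function $L(s,\psi)$ is one of the abelian factors of the zeta function of $K_v(\zeta_r)$, so it satisfies the Riemann Hypothesis. The conditional prime number theorem \cite[Theorem 5.15]{IK} and partial summation give
$$\sum_{{\rm N}\mathfrak p\le x}\psi(\mathfrak p)=\varepsilon_v(\chi)\li x
+O\Bigl(\sqrt x\,\bigl(\log|{\rm disc}\,K_v|+k\log rx\bigr)\Bigr)$$
with an absolute constant.

There are $O(\sqrt x)$ rational primes which are at most $\sqrt x$ or divide $2vra'a''$, and they contribute $O(k\sqrt x)$ to the left side. Any other $p\le x$ contributes $k\chi(p)$ if $v\mid I(p)$, and nothing otherwise. Dividing by $k$ and using Lemma \ref{lem:field}, we get the bound for $E_v(x,\chi)$. The rest follows from (\ref{eq:orth}). \qed

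\begin{prop}\label{prop:S}
Assume GRH. For $t\mid v$ put
$$S_{v,t}(x;d)=\sum_{l\bmod d}|E_v(x;dt,1+lt)|.$$
\noindent{\rm(1)} For $d,v\le x$ we have $S_{v,t}(x;d)\ll\sqrt{dx}\log x$.

\noindent{\rm(2)} If $v$ is fixed and $d=o(x/\log^2x)$, then $S_{v,t}(x;d)=o(\pi(x))$.

\noindent{\rm(3)} If $v$ is fixed and $N=o(\pi(x))$, then $\sum_{d\le N}S_{v,t}(x;d)=o(N\pi(x))$.
\end{prop}
\prf Cauchy's inequality, (\ref{eq:orth}) and Parseval's identity give
\begin{equation}\label{eq:parseval}
S_{v,t}(x;d)\le\Biggl(\frac{d}{\varphi(dt)}\sum_{\chi\bmod dt}|E_v(x,\chi)|^2\Biggr)^{1/2}+O(\log x).
\end{equation}
So (1) follows from Lemma \ref{lem:grh}.

\medskip
(2) Fix $0<\eta<1/4$, and a smooth function $g:(0,\infty)\to[0,1]$ which is supported in $[\eta/2,1]$ and equals $1$ on $[\eta,1-\eta]$. Put
$$H(s)=\int_0^\infty\frac{g(u/x)}{\log u}\,u^{s-1}du.$$
We count each $p$ with the weight $g(p/x)$, and replace $\li x$ by $H(1)$. The classes $1+lt$ are disjoint and their densities $\rho_v$ add up to at most $1$. Hence this changes $S_{v,t}(x;d)$ by $O(\eta\pi(x))$ for large $x$.

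Two partial integrations give $H(s)\ll_\eta x^{{\rm Re}\,s}(1+|s|)^{-2}/\log x$ for $1/4\le{\rm Re}\,s\le2$. Let $\psi$ be as in the last proof, with $r=dt$. By \cite[Proposition 5.7]{IK} and GRH, the number of zeros of $L(s,\psi)$ with ordinate in $[T,T+1]$ and the value $(L'/L)(1/4+iT,\psi)$ are both $O_v(\log(x(2+|T|)))$. In the integral
$$-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(s,\psi)H(s)\,ds$$
we move the line to ${\rm Re}\,s=1/4$. The zeros, the new integral and the higher powers of prime ideals each contribute $O_{v,\eta}(\sqrt x)$, so that
$$\sum_{\mathfrak p}\psi(\mathfrak p)g({\rm N}\mathfrak p/x)=\varepsilon_v(\chi)H(1)+O_{v,\eta}(\sqrt x).$$
Passing to rational primes as before, we see that the weighted form of $E_v(x,\chi)$ is $O_{v,\eta}(\sqrt x)$. The weighted form of (\ref{eq:parseval}) now gives
$$S_{v,t}(x;d)=O(\eta\pi(x))+O_{v,\eta}(\sqrt{dx}).$$
Here $\sqrt{dx}=o(\pi(x))$ and $\eta$ is arbitrary, which proves (2).

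\medskip
(3) By (1) we may assume $x^{2/3}<N\le x$. Put $R=Nt$. If $\chi$ is induced by the primitive character $\chi^*$ modulo $f$, then $E_v(x,\chi)=E_v(x,\chi^*)+O(\log x)$. Also $\sum_{r\le R,\,f\mid r}1/\varphi(r)\ll\log(2R/f)/\varphi(f)$. Hence
\begin{align*}
\Sigma:={}&\sum_{r\le R}\frac1{\varphi(r)}\sum_{\chi\bmod r}|E_v(x,\chi)|^2\\
\ll{}& R\log^2x+\sum_{f\le R}\frac{\log(2R/f)}{\varphi(f)}\sideset{}{^*}\sum_{\chi\bmod f}|E_v(x,\chi)|^2,
\end{align*}
where the star restricts the sum to primitive characters.

The conductors $f\le\sqrt x$ contribute $O(x^{3/2}\log^3x)$ by Lemma \ref{lem:grh}. Only finitely many primitive characters have $\varepsilon_v(\chi)=1$, so $\varepsilon_v(\chi)=0$ when $f>\sqrt x$. The large sieve inequality \cite[Theorem 7.13]{IK} states that
$$\sum_{f\le F}\frac f{\varphi(f)}\sideset{}{^*}\sum_{\chi\bmod f}\Bigl|\sum_{n\le x}c_n\chi(n)\Bigr|^2\le(x+F^2)\sum_{n\le x}|c_n|^2.$$
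Thus a block $F<f\le2F$ with $\sqrt x\le F\le R$ contributes $O(F\log(2R/F)\,\pi(x))$. Summing over dyadic blocks, we get $\Sigma\ll_vN\pi(x)$. By (\ref{eq:parseval}) and Cauchy's inequality,
$$\sum_{d\le N}S_{v,t}(x;d)\ll N\Sigma^{1/2}+N\log x\ll_vN\sqrt{N\pi(x)}=o(N\pi(x)).\ \qed$$

\section{The Primes of Large Index}
In this section we assume GRH and take
$$2\le V\le x^{1/40},\qquad W=V\log^2x,$$
so that $W\le x^{1/30}$. Let $J(p)$ be the largest divisor of $I(p)$ with no prime factor greater than $V$. Let $\tau_V(p)$ be the number of divisors of $I(p)$ not exceeding $V$. We divide the primes $p\le x$ with $I(p)>V$ into two sets:
\begin{align*}
\cE&=\{p\le x\ ;\ J(p)\le V,\ I(p)/J(p)\mbox{ is a prime in }(\sqrt x/W,\sqrt xW]\},\\
\cB&=\{p\le x\ ;\ I(p)>V,\ p\notin\cE\}.
\end{align*}
For a function $f\ge0$ on the positive integers we put
$$B(f)=\sum_{p\in\cB}f(D(p))+\sum_{p\in\cB}\tau_V(p)\sum_{t\mid I(p),\ t\le V}f\left(\frac{p-1}t\right).$$
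Note that $B$ is additive in $f$. We write $f_{d,l}$ for the characteristic function of the class $l$ modulo $d$.

\begin{prop}\label{prop:dec}
For all $d$ and $l$ we have $\Delta(x;d,l)=\sum_{i=1}^4\Delta_i(d,l)$, where
\begin{align*}
\Delta_1(d,l)&=\sum_{nt\le V}\mu(n)E_{nt}(x;dt,1+lt),\\
\Delta_2(d,l)&=-\li x\sum_{nt>V}\mu(n)\rho_{nt}(dt,1+lt),\\
\Delta_3(d,l)&=\sum_{p\in\cE}\left\{f_{d,l}\left(\frac{p-1}{I(p)}\right)-f_{d,l}\left(\frac{p-1}{J(p)}\right)\right\},
\end{align*}
and $|\Delta_4(d,l)|\le B(f_{d,l})$.
\end{prop}
\prf For $t\mid I(p)$ put
$$w(p,t)=\sum_{n:\ nt\le V,\ nt\mid I(p)}\mu(n).$$
The congruence $(p-1)/t\equiv l\pmod d$ is equivalent to $p\equiv1+lt\pmod{dt}$. Therefore
$$\sum_{p\le x}\sum_{t\mid I(p)}w(p,t)f_{d,l}\left(\frac{p-1}t\right)=\delta_a(d,l)\li x+\Delta_1(d,l)+\Delta_2(d,l).$$
We subtract the left side from $\sharp Q_a(x;d,l)=\sum_{p\le x}f_{d,l}(D(p))$, one prime at a time.

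If $J(p)\le V$, the divisors of $I(p)$ not exceeding $V$ are exactly the divisors of $J(p)$. Then $w(p,t)$ is $1$ for $t=J(p)$ and $0$ for all other $t$. So the primes with $I(p)\le V$ contribute nothing to the difference, and those in $\cE$ contribute $\Delta_3(d,l)$. For $p\in\cB$ we use $|w(p,t)|\le\tau_V(p)$, together with $w(p,t)=0$ for $t>V$. \qed

\medskip
The terms $\Delta_3$ and $\Delta_4$ are controlled by the next three lemmas.

\begin{lem}\label{lem:B}
We have $\sharp\cB\ll\pi(x)/V$ and $\sum_{p\in\cB}\tau_V(p)^3\ll\pi(x)V^{-1/2}$. In particular $B(1)\ll\pi(x)V^{-1/2}$.
\end{lem}

\begin{lem}\label{lem:Bf}
If $f\ge0$ satisfies $\sum_{m\le y}f(m)^2\ll(y+\sqrt x)\log x$ for all $y\ge1$, then $B(f)\ll V^{-1/4}x\log x$.
\end{lem}

\begin{lem}\label{lem:E}
We have $\sharp\cE\ll x\log W/\log^2x$. For $d\le2x^{1/4}$ and all $l$,
$$\Delta_3(d,l)\ll\frac{x\log^2W}{\varphi(d)\log^2x}.$$
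\end{lem}

\medskip
\noindent{\bf Proof of Lemma \ref{lem:B}.}

\medskip
\noindent A prime with $D(p)\le M$ divides the non-zero integer $\prod_{m\le M}|a'^m-a''^m|$, whose logarithm is $O(M^2)$. Hence
\begin{equation}\label{eq:small}
\sharp\{p\ ;\ D(p)\le M\}\ll M^2\qquad(M>0).
\end{equation}

We claim that for $p\in\cB$, either $I(p)$ has a divisor in $(V,\sqrt x/W]$ or $I(p)>\sqrt xW$. Suppose that neither holds. If $J(p)>V$, then by multiplying its prime factors one after another we would find a divisor in $(V,V^2]$. This is excluded since $V^2\le\sqrt x/W$. So $J(p)\le V<I(p)$, and every prime factor of $I(p)/J(p)$ exceeds $\sqrt x/W$. Two such factors, equal or not, would give $I(p)>x/W^2>\sqrt xW$. Thus $I(p)/J(p)$ is a prime and $p\in\cE$, a contradiction.

By the claim, (\ref{eq:split}), (\ref{eq:small}) and (\ref{eq:tails}),
$$\sharp\cB\ll\sum_{V<v\le\sqrt x/W}\left(\frac{\pi(x)}{v\varphi(v)}+\sqrt x\log x\right)+\frac x{W^2}\ll\frac{\pi(x)}V.$$
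Again by (\ref{eq:split}),
\begin{align*}
\sum_{p\le x}\tau_V(p)^6&=\sum_{v_1,\dots,v_6\le V}\sharp\{p\le x\ ;\ \lcm{v_1,\dots,v_6}\mid I(p)\}\\
&\ll\pi(x)\sum_{v\ge1}\frac{\tau(v)^6}{v\varphi(v)}+V^6\sqrt x\log x\ll\pi(x).
\end{align*}
Cauchy's inequality gives the second assertion. The last follows from $B(1)\le2\sum_{p\in\cB}\tau_V(p)^3$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:Bf}.}

\medskip
\noindent A pair $(p,t)$ with $t\mid p-1$ is determined by $t$ and $m=(p-1)/t$. By the hypothesis,
\begin{equation}\label{eq:L2}
\sum_{t\le\sqrt x}\ \sum_{m\le x/t}f(m)^2\ll x\log^2x.
\end{equation}
We apply Cauchy's inequality over the pairs $(p,t)$. By (\ref{eq:L2}) and Lemma \ref{lem:B}, the second sum in $B(f)$ is
$$\ll\Bigl(\sum_{p\in\cB}\tau_V(p)^3\Bigr)^{1/2}(x\log^2x)^{1/2}\ll V^{-1/4}x\log x.$$
In the same way, with $t=I(p)$, the primes with $I(p)\le\sqrt x$ contribute $\ll(\sharp\cB)^{1/2}\sqrt x\log x\ll V^{-1/2}x\log x$ to the first sum.

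Now let $j\ge0$, and consider the $p\in\cB$ with $2^j\sqrt x<I(p)\le2^{j+1}\sqrt x$. They satisfy $D(p)<2^{-j}\sqrt x$. By Lemma \ref{lem:B} and (\ref{eq:small}), their number is $\ll x\min(V^{-1},4^{-j})$. There are $O(2^j\sqrt x)$ possible indices, so the sum of $f(D(p))^2$ over these primes is $\ll2^jx\log x$. By Cauchy's inequality, all $j$ together contribute
$$\ll x\sqrt{\log x}\,\sum_{j\ge0}\min\bigl(2^{j/2}V^{-1/2},\,2^{-j/2}\bigr)\ll V^{-1/4}x\sqrt{\log x}.\ \qed$$

\medskip
\noindent{\bf Proof of Lemma \ref{lem:E}.}

\medskip
\noindent By the Brun--Titchmarsh inequality, any class to a modulus $r\le x^{9/10}$ contains $O(x/(\varphi(r)\log x))$ primes up to $x$. By Mertens' theorem,
\begin{equation}\label{eq:mertens}
\sum_{\sqrt x/W<q\le\sqrt xW}\frac1{q-1}\ll\frac{\log W}{\log x}.
\end{equation}
Each $p\in\cE$ is congruent to $1$ modulo one of these $q$, which gives the bound for $\sharp\cE$.

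Next we fix $t=J(p)\le V$ and $q=I(p)/J(p)$. Then $q>dt$ and $dtq\le x^{9/10}$. If $(p-1)/I(p)\equiv l\pmod d$, then $p\equiv1+ltq\pmod{dtq}$. If $(p-1)/J(p)\equiv l\pmod d$, then $p\equiv1+lt\pmod{dt}$ and $p\equiv1\pmod q$, which again determines $p$ modulo $dtq$. Thus
$$\Delta_3(d,l)\ll\frac x{\varphi(d)\log x}\sum_{t\le V}\frac1{\varphi(t)}\sum_{\sqrt x/W<q\le\sqrt xW}\frac1{q-1}.$$
The sum over $t$ is $O(\log V)$, and (\ref{eq:mertens}) completes the proof. \qed

\section{Proof of Theorem \ref{th:main}}
We take absolute values in Proposition \ref{prop:dec} and sum over $l$. Since $\sum_lf_{d,l}=1$, we have
$$\sum_l|\Delta_3(d,l)|\le2\,\sharp\cE,\qquad \sum_l|\Delta_4(d,l)|\le B(1).$$
So (\ref{eq:rhotail}) and Lemmas \ref{lem:B} and \ref{lem:E} give, for all $d$ and all $2\le V\le x^{1/40}$,
\begin{equation}\label{eq:master}
\Delta(x;d)\ll\sum_{nt\le V}S_{nt,t}(x;d)+\frac{\pi(x)}{\sqrt V}+\frac{x\log(V\log x)}{\log^2x}.
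\end{equation}

\medskip
\noindent{\bf(I)} Take $V=\log^2x$. The sum in (\ref{eq:master}) has $O(V\log V)$ terms. By Proposition \ref{prop:S} (1),
$$\Delta(x;d)\ll\sqrt{dx}\,\log^3x\,\log\log x+\frac{x\log\log x}{\log^2x}.$$
For $d\le x/\log^{10}x$ the first term does not exceed the second.

\medskip
\noindent{\bf(II)} Keep $V$ fixed and let $x\to\infty$. By (\ref{eq:master}) and Proposition \ref{prop:S} (2), the upper limit of $\Delta(x;d)/\pi(x)$ is $O(V^{-1/2})$. Since $V$ is arbitrary, it is $0$.

\medskip
\noindent{\bf(III)} If $N=o(\pi(x))$, we average (\ref{eq:master}) over $d\le N$ and argue as in (II), using Proposition \ref{prop:S} (3).

Conversely, suppose that $N\ge c\li x$ for some $c>0$ along a sequence $x\to\infty$. There are a constant $c_1=c_1(c)>0$ and an interval ${\mathcal I}\subset[1,N]$ of length $|{\mathcal I}|\ge c_1N$ such that
$$d\,\left\|\frac{\li x}d\right\|\ge c_1\li x\qquad(d\in{\mathcal I}).$$
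Indeed, if $N\ge4\li x$ we take ${\mathcal I}=[N/2,N]$. Otherwise we put $k=\lceil1/c\rceil$ and take ${\mathcal I}=[\li x/(k+3/4),\ \li x/(k+1/4)]$. The numbers $\sharp Q_a(x;d,l)$ are integers, so for $d\in{\mathcal I}$,
$$\Delta(x;d)\ge\Biggl(c_1-\sum_{l\bmod d}\left|\delta_a(d,l)-\frac1d\right|\Biggr)\li x.$$

Fix a large $y$, put $\kappa=\prod_{q\le y}(1-1/q)$, and let ${\mathcal D}$ be the set of integers in ${\mathcal I}$ with no prime factor $\le y$. The sieve of Eratosthenes gives $\sharp{\mathcal D}=\kappa|{\mathcal I}|+O_y(1)$ and
$$\sum_{d\in{\mathcal D}}\sum_{q\mid d}\frac1q=\sum_{y<q\le N}\frac1q\left(\frac{\kappa|{\mathcal I}|}q+O_y(1)\right)\ll\frac{\kappa|{\mathcal I}|}y+O_y(\log N).$$
By Lemma \ref{lem:rough},
$$\sum_{d\in{\mathcal D}}\Delta(x;d)\ge\bigl(c_1-O(y^{-1/2})-o(1)\bigr)\,\kappa|{\mathcal I}|\li x.$$
When $y$ is large in terms of $c$, this is $\gg_cN\pi(x)$. Hence the average in (III) is not $o(\pi(x))$. \qed

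\medskip
\noindent{\bf Remark.} With $V=x^{1/40}$ the same estimates give
$$\Delta(x;4,l)=\Delta_3(4,l)+O(x^{79/80}).$$
So a power saving depends only on the primes $p$ whose index has a prime factor near $\sqrt x$. For these we have used nothing but congruence conditions. The same primes are responsible for the error term in \cite{Ho}.

\section{Proof of Theorem \ref{th:single}}
\noindent{\bf(I)} Take $V=(d\log x)^2$, which is at most $x^{1/40}$. By Lemma \ref{lem:grh},
$$\Delta_1(d,l)\ll V^2\sqrt x\log x\ll x^{3/5}.$$
By (\ref{eq:rhotail}) and Lemma \ref{lem:B}, both $\Delta_2(d,l)$ and $\Delta_4(d,l)$ are
$$\ll\pi(x)V^{-1/2}\ll\frac x{d\log^2x}.$$
Finally $\log W\ll\log d+\log\log x$, so Lemma \ref{lem:E} gives the required bound for $\Delta_3(d,l)$.

\medskip
\noindent{\bf(II)} Take $V=\log^{12}x$. For each $d$ choose a class $l_d$ at which $|\Delta(x;d,l)|$ is largest. Below, $d$ and $d'$ run over $[N,2N)$. We use the bound $\sum_{y\le n<2y}1/\varphi(n)\ll1$, valid for all $y>0$.

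Lemmas \ref{lem:grh} and \ref{lem:E} give
$$\sum_d|\Delta_1(d,l_d)|\ll NV^2\sqrt x\log x\ll x^{4/5},\qquad
\sum_d|\Delta_3(d,l_d)|\ll\frac{x(\log\log x)^2}{\log^2x}.$$

For $\Delta_2$, put $v=nt$ and $e=(n,d)$. Then $\lcm{v,dt}=vd/e$, and Lemma \ref{lem:field} shows that
$$\rho_v(dt,1+l_dt)\ll\frac1{v\varphi(v)\varphi(d/e)}.$$
For each $e\mid v$, the sum of $1/\varphi(d/e)$ over the multiples $d$ of $e$ in $[N,2N)$ is $O(1)$. Hence, by (\ref{eq:tails}),
$$\sum_d|\Delta_2(d,l_d)|\ll\pi(x)\sum_{v>V}\frac{\tau(v)^2}{v\varphi(v)}\ll\frac x{\log^2x}.$$

For $\Delta_4$, put $f=\sum_df_{d,l_d}$. Since $N^2\le\sqrt x$, we have
\begin{align*}
\sum_{m\le y}f(m)^2&\le\sum_{d,d'}\left(\frac{y\,(d,d')}{dd'}+1\right)\\
&\ll\frac y{N^2}\sum_{e<2N}e\left(\frac Ne\right)^2+N^2\ll(y+\sqrt x)\log x.
\end{align*}
Thus Lemma \ref{lem:Bf} applies, and
$$\sum_d|\Delta_4(d,l_d)|\le B(f)\ll V^{-1/4}x\log x=\frac x{\log^2x}.$$
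The four estimates and Proposition \ref{prop:dec} prove (II). \qed

\end{document}
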